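\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\w}{\omega}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cHom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
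\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

\begin{document}

\title{Jets of singular foliations and curves in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteves proved that, in characteristic zero, an integrable derivation has a
flat extended connection, and deduced that it has sheaves of jets if its
singularities are suitably bounded. We give necessary and sufficient
conditions for such a connection to exist in other characteristics, for
derivations with values in a vector bundle. We show that the bound may fail in
dimension one without harm, but not in dimension two. Finally, we construct
flat extended connections and jets for every family of Cohen--Macaulay curves
over any Noetherian base, answering a question of Esteves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety and $D\colon\cO_X\to\cF$ a derivation. If $\cF$ is a
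vector bundle, then $D$ is given locally by vector fields $D_1,\dots,D_r$.
When the module they span is closed under brackets, they define a singular
foliation. One would like to expand functions in Taylor series along the
leaves, including at the points where the $D_i$ become dependent. The algebras
that receive these expansions are the sheaves of jets of $D$.

Esteves \cite{E2} showed how to do this on any ringed space of characteristic
zero, and for any sheaf of modules $\cF$. He expressed the Frobenius condition
as the existence of a flat $D$-connection, in which case $D$ is called
integrable. His main result, \cite[Thm.~4.1]{E2}, is that an integrable
derivation has a \emph{flat extended connection}. This amounts to a Taylor
expansion $h$ of functions and a compatible expansion $T$ of sections of $\cF$,
related by the chain rule $dh=TD$. He then patched the local expansions, under
a hypothesis that bounds the singularities: no nonzero linear map from $\cF$ to
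one of its symmetric powers should kill $D(\cO_X)$.

What becomes of this theorem when we cannot divide by integers? Is the bound on
the singularities needed? And does the theory apply to the canonical derivation
$\cO_X\to\w_X$ of a curve that is not Gorenstein? The last question is raised
in \cite[\S1]{E2}, where integrability is checked for one such curve. We answer
the three questions in turn.

The equation $dh=TD$ makes sense over any ring, with either ordinary or divided
power series. Our main result, Theorem~\ref{main}, says when it can be solved
for a vector bundle $\cF$. With divided powers, and over any base, it is
locally solvable if and only if $D$ is locally integrable. With ordinary
powers, on a smooth scheme of characteristic $p$, it is locally solvable if and
only if $D$ is locally integrable and $p$-closed. Nothing is assumed about the
singularities of the foliation, or about relations among the $D_i$. Neither
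local freeness nor smoothness can be omitted; see Examples~\ref{nonfree}
and~\ref{charp}.

Next, we replace the bound on the singularities by an obstruction theory; see
Theorem~\ref{patch}. It applies to vector bundles over any base, and to all
$\cF$ in characteristic zero. In particular, on a Noetherian scheme, jets of
all orders exist whenever the bound holds off a closed subset of dimension at
most one. One would hope to discard the bound altogether, but this is
impossible. Example~\ref{nojets} gives locally integrable derivations with no
sheaf of $3$-jets, on a smooth complex projective variety and on a nonreduced
projective scheme of dimension two.

For curves, on the other hand, all the restrictions disappear. Let $X/B$ be any
flat family of Cohen--Macaulay curves over a Noetherian base. The fibers need
not be reduced or Gorenstein, and the characteristic may be positive or mixed.
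Theorem~\ref{curves} shows that the canonical derivation $\cO_X\to\w_{X/B}$ is
locally integrable, that it has locally a flat extended connection with
ordinary powers, and that it has canonical sheaves of jets commuting with base
change. Integrability alone would not have allowed us to use the patching of
\cite{E2}, since the bound already fails for the curve considered there; see
Example~\ref{reduced}.

Jets on singular curves have been studied by Gatto, by Laksov and Thorup
\cite{LT1}, and more recently by Patel and Swaminathan \cite{PS}; see the
survey \cite{GR}. Outside characteristic zero, to our knowledge, jets with
ordinary powers were available only for families of local complete
intersections \cite{E1}, \cite{LT2}. Our construction for curves is modeled on
Knudsen's stabilization \cite{Kn} (see also \cite{I}), with the dualizing sheaf
in place of the structure sheaf. It uses a module-valued form of the double
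derivations of \cite{VdB}.

As for foliations, when the dual of $\cF$ is a locally free Lie algebroid, jets
with divided powers are classical: they are dual to Rinehart's enveloping
algebra \cite{R}. We do not assume such a structure. The ordered exponentials
we use for divided powers imitate the familiar argument that a singular
foliation is preserved by its own flows; see \cite{AS}. For ordinary powers we
combine logarithmic derivatives of Hasse derivations, studied in \cite{N}, with
Cartier's criterion for exactness. Example~\ref{nojets} was suggested by the
Leibniz brackets attached to Atiyah classes in \cite{CSX}. Apart from curves,
we give no criterion for ordinary powers on singular schemes or in mixed
characteristic.

In Section 2 we define flat extended connections over any base and compare
them. In Section 3 we prove the existence criteria. Section 4 deals with
patching, and Section 5 with curves.

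\section{Derivations and connections over any base}

Unless we say otherwise, $X$ is a topological space, $\cO_B$ a sheaf of
commutative rings, $\cO_X$ a sheaf of $\cO_B$-algebras, $\cF$ a sheaf of
$\cO_X$-modules and $D\colon\cO_X\to\cF$ an $\cO_B$-derivation.

\begin{construction}(\emph{Power series})
Let $\cP^n$ stand either for the symmetric power $\cS^n(\cF)$ or for the
divided power $\Gamma^n(\cF)$; see \cite[App.~A]{BO}. We speak of the
\emph{ordinary} and of the \emph{divided} case. Over $\QQ$ they coincide. Put
$$\cP:=\prod_{n\geq0}\cP^n,\qquad\cR:=\prod_{n\geq1}\cP^{n-1}\ox\cF,$$
where $\cP^{n-1}\ox\cF$ is given degree $n$. A section has \emph{order at least
$n$} if its components of degree less than $n$ vanish. A superscript $\leq n$
denotes the quotient by the sections of order at least $n+1$.

Let $\mu\colon\cR\to\cP$ be the multiplication. Let $d\colon\cP\to\cR$ be the
continuous $\cO_X$-linear derivation with $d(m)=1\ox m$ for each local section
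$m$ of $\cF$ and, in the divided case, $d(m^{[n]})=m^{[n-1]}\ox m$. Both maps
preserve degrees, and $\mu d=n$ on $\cP^n$.
\end{construction}

\begin{definition}\label{flat}
A \emph{$D$-connection} is an additive map $\gamma\colon\cF\to\cF\ox\cF$ with
$\gamma(am)=D(a)\ox m+a\gamma(m)$. It is \emph{flat} if $\gamma D$ vanishes in
$\bigwedge^2\cF$. If one such exists, $D$ is \emph{integrable}.

A \emph{Hasse derivation extending $D$} is a map of $\cO_B$-algebras
$h=(h_0,h_1,\dots)\colon\cO_X\to\cP$ with $h_0=\id$ and $h_1=D$. A \emph{flat
extended $D$-connection}, ordinary or divided, is a pair $(h,T)$, where $h$ is
such a map and $T=(T_0,T_1,\dots)\colon\cF\to\cR$ is an additive map with
$$T_0=\id_{\cF},\qquad T(am)=h(a)T(m),\qquad TD=dh.$$
We express the middle condition by saying that $T$ is \emph{$h$-linear}.
\end{definition}

Over $\QQ$ this is the notion of \cite{E2}. Indeed, there one sets
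$h_n:=\frac1n\mu T_{n-1}D$, and asks that $T$ be $h$-linear and that each
$T_{n-1}D$ take values in the image of $d$. Since $\mu d=n$, the two sets of
conditions are equivalent.

If $(h,T)$ exists, then $D$ is integrable: $T_1$ is a $D$-connection, and
$T_1D=dh_2$ vanishes in $\bigwedge^2\cF$. Also, an ordinary $(h,T)$ gives a
divided one, through the natural maps $\cS^n(\cF)\to\Gamma^n(\cF)$.

\begin{construction}(\emph{Substitutions})
Consider the divided case. Each $\cO_X$-linear map
$\nu\colon\cF\to\prod_{n\geq2}\Gamma^n(\cF)$ defines a continuous
$\cO_X$-algebra automorphism $\phi$ of $\cP$, respecting divided powers, with
$\phi(m)=m+\nu(m)$. We call $\phi$ a \emph{substitution}. Define $\phi_*$ on
$\cR$ by $\phi_*(u\ox m):=\phi(u)\,d\phi(m)$. Then $\phi_*d=d\phi$. Hence, if
$(h,T)$ is a flat extended $D$-connection, so is $(\phi h,\phi_*T)$.
\end{construction}

The next statement refines the comparison in \cite[Cor.~4.3]{E2}, for flat
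connections, by controlling the order of the substitution. This control will
let us patch when substitutions are not unique.

\begin{proposition}\label{compare}
Assume that $\cO_B$ is a sheaf of $\QQ$-algebras or that $\cF$ is free of
finite rank. Let $(h,T)$ and $(h',T')$ be divided flat extended
$D$-connections, and $n\geq2$ an integer such that $h_i=h'_i$ for $i<n$. Then
$h'=\phi h$ for a substitution $\phi$ inducing the identity on
$\cP^{\leq n-1}$.
\end{proposition}

\begin{proof}
The map $\mu T$ is $h$-linear. So $h$ and $\mu T$ extend to a continuous ring
endomorphism $\Phi$ of $\cP$ respecting divided powers. Define
$\Psi\colon\cR\to\cR$ by $\Psi(u\ox m):=\Phi(u)T(m)$. This is well defined, and
$\Psi(av)=h(a)\Psi(v)$ for local sections $a$ of $\cO_X$ and $v$ of $\cR$.
Moreover, $\Psi$ preserves leading terms, and hence is bijective.

As $h'-h$ has order at least $n$, the map $T'-T$ is $h$-linear modulo terms of
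degree greater than $n$. Thus the degree-$n$ component
$$\lambda\colon\cF\to\cP^{n-1}\ox\cF$$
of $\Psi^{-1}(T'-T)$ is $\cO_X$-linear. Since $(T'-T)D=d(h'-h)$ has order at
least $n$, we get $\lambda D=d(h'_n-h_n)$.

Now, $d\colon\cP^n\to\cP^{n-1}\ox\cF$ has an $\cO_X$-linear left inverse
$\kappa$. Over $\QQ$, take $\kappa=\mu/n$. If $\cF$ has a basis
$t_1,\dots,t_r$, let $\kappa$ send $t^{[\alpha-e_i]}\ox t_i$ to $t^{[\alpha]}$
when $i$ is the least index with $\alpha_i>0$, and to zero otherwise. Then
$h'_n-h_n=\kappa\lambda D$. So the substitution $m\mapsto m+\kappa\lambda(m)$
carries $h$ to a Hasse derivation that agrees with $h'$ up to degree $n$.
Repeat with $n+1$ in place of $n$, and so on. The composites converge to the
required $\phi$.
\end{proof}

\section{Integrable and $p$-closed derivations}

\begin{construction}\label{log}(\emph{Logarithmic derivatives})
Let $\cF$ be free with basis $t_1,\dots,t_r$, and write $D=\sum D_it_i$. Let
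$\fg$ be the $\cO_X(X)$-module of derivations spanned by the $D_i$. A
$D$-connection $\gamma$ is given by arbitrary values $\gamma(t_\ell)$, and in
$\bigwedge^2\cF$ we have
$$\gamma D(a)=\sum_{i<j}[D_i,D_j](a)\,t_i\wedge t_j
+\sum_\ell D_\ell(a)\gamma(t_\ell).$$
So, as in \cite[Ex.~3.2]{E2}, $D$ is integrable if and only if $\fg$ is closed
under brackets.

The algebra $\cP$ consists of ordinary or divided power series in the $t_i$,
and $du=\sum\partial_iu\ox t_i$, where $\partial_i:=\partial/\partial t_i$. A
Hasse derivation $h$ extending $D$ is the restriction of a unique continuous
automorphism $\Phi$ of $\cP$ fixing the (divided) monomials in the $t_i$. Write
$$\Phi^{-1}\partial_i\Phi=\partial_i+\xi_i.$$
Then $\xi_i$ is a derivation that kills the monomials. So it is a series whose
coefficients are $\cO_B$-derivations of $\cO_X$. Its constant term is $D_i$.

We claim that \emph{$h$ is part of a flat extended $D$-connection if and only
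if all the coefficients of the $\xi_i$ lie in $\fg$.} Indeed, an $h$-linear $T$
with $T_0=\id$ is given by $T(t_j)=\sum_iM_{ij}\ox t_i$, where $(M_{ij})$ is
any matrix of series whose constant term is the identity. The equation $TD=dh$
says that $\partial_ih(a)=\sum_jM_{ij}h(D_ja)$, or equivalently, that
$\xi_i=\sum_j\Phi^{-1}(M_{ij})D_j$.

Since the $\partial_i$ commute,
\begin{equation}\label{MC}
\partial_i(\xi_j)-\partial_j(\xi_i)+[\xi_i,\xi_j]=0.
\end{equation}
For ordinary series in characteristic $p$ we also have $\partial_i^p=0$, and
thus $(\partial_i+\xi_i)^p=0$. Recall Jacobson's formula:
$(a+b)^p=a^p+b^p+\sum_{j=1}^{p-1}s_j$, where $js_j$ is the coefficient of
$u^{j-1}$ in $\operatorname{ad}(ua+b)^{p-1}(a)$. Applied to $a=\xi_i$ and
$b=\partial_i$, it gives
\begin{equation}\label{pcurv}
\partial_i^{p-1}(\xi_i)+\xi_i^p+L_i=0,
\end{equation}
where $L_i$ is a sum of iterated brackets of the series $\partial_i^j(\xi_i)$,
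each involving at most $p-2$ derivatives in total.
\end{construction}

\begin{definition}
Assume that $\cO_B$ has prime characteristic $p$ and that $\cF$ is locally free
of finite rank. We say that $D$ is \emph{$p$-closed} if locally, in the above
notation, $D_i^p\in\fg$ for each $i$.
\end{definition}

If $\fg$ is closed under brackets and contains the $D_i^p$, then it is closed
under $p$-th powers. This follows from Jacobson's formula and Hochschild's
formula $(a\delta)^p=a^p\delta^p+(a\delta)^{p-1}(a)\delta$.

\begin{theorem}\label{main}
Let $\cF$ be a locally free sheaf of $\cO_X$-modules of finite rank, and
$D\colon\cO_X\to\cF$ an $\cO_B$-derivation.
\begin{enumerate}
\item For any $\cO_B$, divided flat extended $D$-connections exist locally if
and only if $D$ is locally integrable.
\item If $X$ is a smooth scheme over a scheme $B$ of characteristic $p>0$, then
ordinary flat extended $D$-connections exist locally if and only if $D$ is
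locally integrable and $p$-closed.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\cF$ is free, and use Construction~\ref{log}. Suppose the
coefficients of the $\xi_i$ lie in $\fg$. The constant term of \eqref{MC} shows
that $\fg$ is closed under brackets. In the situation of (2), the constant term
of \eqref{pcurv} then shows that $D_i^p\in\fg$. So the conditions are
necessary.

For the converse in (1), assume that $\fg$ is closed under brackets. By the
Leibniz rule, $E_j:=\sum_nt_j^{[n]}D_j^n$ is a ring automorphism of $\cP$. It
commutes with $\partial_i$ for $i\neq j$, and
$$E_j^{-1}\partial_jE_j=\partial_j+D_j,\qquad
E_j^{-1}\delta E_j=\sum_n(-1)^nt_j^{[n]}(\operatorname{ad}D_j)^n(\delta)$$
for each $\cO_B$-derivation $\delta$ of $\cO_X$. Set $\Phi:=E_1\cdots E_r$.
Its restriction to $\cO_X$ is a Hasse derivation extending $D$, and
$$\xi_i=E_r^{-1}\cdots E_{i+1}^{-1}D_iE_{i+1}\cdots E_r$$
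has coefficients in $\fg$.

For the converse in (2), we may assume that $X=\Spec A$ and $B=\Spec k$, and
that $\fg$ is closed under brackets and $p$-th powers. It is enough to work
with global sections, since Hasse derivations extend uniquely to localizations.
As $A$ is smooth over $k$, the homomorphism $a\mapsto a+D(a)$ to $A[t]/(t)^2$
lifts to $A[[t]]$. Let $\Phi$ be the corresponding automorphism. We will
correct $\Phi$ degree by degree.

Suppose that, for some $n\geq1$, the coefficients of the $\xi_i$ in degrees
less than $n$ lie in $\fg$. This holds for $n=1$. Let $Q:=\Der_k(A)/\fg$, and
let $\eta_i\in Q[t]$ be the class of the degree-$n$ part of $\xi_i$. Then
\begin{equation}\label{cartier}
\partial_i\eta_j=\partial_j\eta_i\quad\text{and}\quad
\partial_i^{p-1}\eta_i=0\qquad\text{for all $i$ and $j$.}
\end{equation}
Indeed, the first equation is the part of degree $n-1$ of \eqref{MC}. The
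second is trivial if $n<p-1$. Otherwise it is the part of degree $n-p+1$ of
\eqref{pcurv}. In that degree, $\xi_i^p$ and $L_i$ involve only coefficients of
$\xi_i$ of degree less than $n$, and so their coefficients lie in $\fg$.

Equations \eqref{cartier} imply that $\sum\eta_i\,dt_i$ is exact. This is
Cartier's criterion (cf.~\cite[\S7]{Ka}), which we check directly. The
equations respect multidegrees, so we may assume that the form is
$t^\alpha\sum q_i\,dt_i/t_i$, where $q_i\in Q$, and $q_i=0$ if $\alpha_i=0$.
The first equation says that $\alpha_iq_j=\alpha_jq_i$. If some $\alpha_i$ is
prime to $p$, the form is thus $d(t^\alpha q_i/\alpha_i)$. If all the
$\alpha_i$ are divisible by $p$, the second equation says that $(p-1)!\,q_i=0$
whenever $\alpha_i>0$, and the form is zero.

So there is $\beta\in\Der_k(A)[t]$, homogeneous of degree $n+1$, such that
$\partial_i(\beta)$ has class $\eta_i$ for each $i$. By smoothness, the
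homomorphism $a\mapsto a-\beta(a)$ to $A[t]/(t)^{n+2}$ lifts to $A[[t]]$. Let
$\Psi$ be the corresponding automorphism. Then
$$\Psi^{-1}(\partial_i+\xi_i)\Psi=\partial_i+\xi_i-\partial_i(\beta)
+(\text{terms of degree greater than }n).$$
Thus $\Phi\Psi$ satisfies our supposition for $n+1$. It agrees with $\Phi$ up
to degree $n$. Hence the process converges to a Hasse derivation extending $D$
whose $\xi_i$ have all their coefficients in $\fg$.
\end{proof}

\begin{example}\label{nonfree}
In characteristic zero, \cite[Thm.~4.1]{E2} holds for every $\cF$. This is
false in each characteristic $p>0$, even with divided powers. Let $k$ be a
field of characteristic $p$, and put
$$A:=k[x,y,z]/(z^2,xz,yz),\qquad F:=(A/zA)t=k[x,y]t.$$
Let $\partial:=\partial_x+x^{p-1}\partial_y$, and $D(a):=\partial(\bar a)t$,
where $\bar a$ is the class of $a$ in $k[x,y]$. Then
$\bar at\mapsto\partial(\bar a)t\ox t$ is a flat $D$-connection.

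Suppose $(h,T)$ is a divided flat extended $D$-connection. Reduce its values
modulo $\mathfrak m:=(x,y,z)$, and write $u:=h(x)$, $v:=h(y)$ and
$T(t)=w\ox t$. These are divided power series over $k$, with $u=t+\cdots$ and
$w=1+\cdots$. From $TD(y)=dh(y)$ we get
$v'=u^{p-1}w=-t^{[p-1]}+\cdots$. So $h_p(y)$ is nonzero modulo $\mathfrak m$.

On the other hand, $\Gamma^p(F)$ is the quotient of $At^{[p]}$ by the elements
$\binom pjz^jt^{[p]}$ for $1\leq j\leq p$, all of which vanish. Also,
$\Gamma^i(F)\Gamma^{p-i}(F)=0$ for $0<i<p$. So $h_p$ is a derivation
$A\to A$. Applying it to $yz=0$ we get $h_p(y)z\in yA$, whence
$h_p(y)\in\mathfrak m$, a contradiction.
\end{example}

\begin{example}\label{charp}
Smoothness is needed in Theorem~\ref{main}(2). On $k[x]/(x^p)$, the derivation
$t\,\partial_x$ is integrable and $p$-closed. But no ordinary Hasse derivation
extends it, since $h(x)^p=t^p+\cdots$ would be nonzero.

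Also, Proposition~\ref{compare} has no analogue for ordinary powers. On
$k[x,y]$, with $D=t\,\partial_x$, we may take $h(x)=x+t$ and either $h(y)=y$ or
$h(y)=y+t^p$. Both choices are flat, and no $\cO_X$-algebra automorphism
carries one to the other. For this reason we use divided powers in the next
section.
\end{example}

\section{Jets}

\begin{definition}
Let $n\geq1$. A \emph{sheaf of $n$-jets of $D$} is an $\cO_X$-algebra $\cJ^n$,
with a divided power ideal $\cJ^n_+$, an $\cO_X$-linear map $\cJ^n_+\to\cF$ and
a map of $\cO_B$-algebras $\tau\colon\cO_X\to\cJ^n$. We require these data to
be locally isomorphic to $\Gamma^{\leq n}(\cF)$, its augmentation ideal, the
projection to $\cF$ and the truncation of $h$, for some divided flat extended
$D$-connection $(h,T)$.
\end{definition}

Two such local isomorphisms differ by a truncated substitution. So, for
$n\geq2$, the sheaf $\cJ^n$ has a natural quotient $\cJ^{n-1}$, which is a
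sheaf of $(n-1)$-jets, and there is an exact sequence
$$0\to\Gamma^n(\cF)\to\cJ^n\to\cJ^{n-1}\to0.$$
A \emph{prolongation} of a given $\cJ^{n-1}$ is a sheaf of $n$-jets together
with an identification of this quotient with $\cJ^{n-1}$. Put
$$\cN^n:=\cHom\big(\cF/\cO_XD(\cO_X),\,\Gamma^n(\cF)\big).$$
The bound on the singularities in \cite[Constr.~4.4]{E2} is the vanishing of
all the $\cN^n$.

\begin{theorem}\label{patch}
Assume that $\cO_B$ is a sheaf of $\QQ$-algebras or that $\cF$ is locally free
of finite rank. Let $D\colon\cO_X\to\cF$ be locally integrable, let $n\geq2$,
and let $\cJ^{n-1}$ be a sheaf of $(n-1)$-jets of $D$. Then there is a class in
$H^2(X,\cN^n)$ that vanishes if and only if $\cJ^{n-1}$ has a prolongation. If
it does, the isomorphism classes of prolongations form a torsor under
$H^1(X,\cN^n)$, and each has automorphism group $H^0(X,\cN^n)$.

In particular, compatible sheaves of jets of all orders exist if the $\cN^n$
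vanish off a closed Noetherian subspace of dimension at most one. They are
unique up to unique isomorphism if all the $\cN^n$ vanish.
\end{theorem}

\begin{proof}
Flat extended $D$-connections exist locally, by \cite[Thm.~4.1]{E2} in the
first case and by Theorem~\ref{main} in the second. In particular,
$\cO_X\oplus\cF$, with $\tau=(\id,D)$, is the unique sheaf of $1$-jets.

The prolongations of $\cJ^{n-1}$ over the open subsets of $X$ form a stack. It
has objects locally, by definition. Any two objects are locally isomorphic.
Indeed, they are given locally by pairs $(h,T)$ and $(h',T')$, and by a
substitution $\psi$ such that $\psi h$ and $h'$ agree in degrees less than $n$.
Proposition~\ref{compare} gives a substitution $\phi$, trivial on
$\Gamma^{\leq n-1}(\cF)$, with $h'=\phi\psi h$. Then $\phi\psi$ is an
isomorphism of prolongations.

An automorphism of a prolongation acts on $\cJ^n_+$ by
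$u\mapsto u+\nu(\bar u)$, where $\bar u$ is the image of $u$ in $\cF$, and
$\nu\colon\cF\to\Gamma^n(\cF)$ is any linear map with $\nu D=0$. So the stack
is a gerbe banded by $\cN^n$. A gerbe banded by an abelian sheaf has a class in
$H^2$, which vanishes exactly when there is a global object, and in that case
the gerbe is equivalent to the stack of torsors; see \cite[IV.3.4]{Gi}. This
proves the first assertions. The last ones follow by induction on $n$, since on
a Noetherian space of dimension at most one the $H^2$ of every abelian sheaf
vanishes \cite[III.2.7]{H}.
\end{proof}

\begin{example}\label{nojets}
Locally integrable derivations need not have jets. Let $k$ be a field of
characteristic different from $2$ and $3$, and $B:=\Spec k$. Glue
$\Spec k[s,x,y,z]$ and $\Spec k[s',x',y',z']$ along $s'=1/s$ by
$(x',y',z')=(s^{-2}\bar x,s^{-2}\bar y,s^{-4}\bar z)$, where
\begin{equation}\label{glue}
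\bar y:=y+3x^2/s,\qquad\bar x:=x+3\bar y^2/s,\qquad
\bar z:=z+(x^3+2\bar y^3)/s.
\end{equation}
We get a bundle of affine $3$-spaces $Z\to\PP^1$, with a section $x=y=z=0$. As
relative forms, $d\bar z-\bar y\,d\bar x=dz-y\,dx$. So $dz-y\,dx$ and
$dz'-y'dx'$ span a line subbundle of $\Omega^1_{Z/\PP^1}$.

Let $X:=Z\times\PP^1$ and $W:=\PP^1\times\PP^1$. Then $X$ is a bundle over $W$,
and we view $W$ inside $X$ by means of the section. Let $\cF_1$ be the quotient
of $\Omega^1_{X/W}$ by the above line subbundle. Let
$\cF_2:=\Omega^1_{X/W}\ox\cO(1)^{\oplus2}$, where $\cO(1)$ comes from the
second factor of $X$. The two coordinates of that factor embed
$\Omega^1_{X/W}$ as a subbundle of $\cF_2$. Let $D$ be the composition
$$\cO_X\to\Omega^1_{X/W}\to\cF:=\cF_1\oplus\cF_2.$$
Its local components span all the vector fields of $X$ over $W$. Hence $D$ is
locally integrable. We claim that \emph{$D$ has no sheaf of $3$-jets.}

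Suppose $(\cJ^3,\tau)$ is one. The Hasse derivation in the proof of
Theorem~\ref{main}(1) is $\cO_W$-linear. By Proposition~\ref{compare}, so is
$\tau$. Put $\cJ:=\cJ^3\ox_{\cO_X}\cO_W$, an algebra locally isomorphic to
$\cS^{\leq3}(\cF|_W)$.

First, $\cJ$ has an ideal that is generated locally by lifts to $\cJ_+$ of a
basis of $\cF_2|_W$. Indeed, given such an ideal modulo $\cJ_+^j$, for $j=2$ or
$3$, its lifts modulo $\cJ_+^{j+1}$ form a torsor under
$\cHom(\cF_2,\cS^j(\cF_1))|_W$. This is because we may add sections of
$\cS^j(\cF)$ to the generators, and exactly those in $\cF_2\cS^{j-1}(\cF)$
leave the ideal unchanged. That sheaf has the form $\mathcal G\bx\cO(-1)$, and
so its $H^1$ is zero.

Divide $\cJ$ by this ideal and restrict to $\PP^1\times\{0\}$. Let $\xi$,
$\eta$ and $\zeta$ be the images of $\tau(x)$, $\tau(y)$ and $\tau(z)$. Along
$W$, the forms $dx$ and $dy$ are a basis of $\cF_1$, and $dz$ vanishes in
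$\cF_1$. Thus on the first chart our algebra is
$k[s][\xi,\eta]/(\xi,\eta)^4$, and
$$\zeta=q(\xi,\eta)+c(\xi,\eta),$$
for a quadratic form $q$ and a cubic form $c$ over $k[s]$. Likewise,
$\zeta'=q'(\xi',\eta')+c'(\xi',\eta')$ on the second chart, with coefficients
in $k[1/s]$. Since $\tau$ is a map of $\cO_W$-algebras, \eqref{glue} yields
$$q(\xi,\eta)+c(\xi,\eta)+\frac{\xi^3+2\eta^3}{s}
=q'\Big(\xi+\frac{3\eta^2}{s},\,\eta+\frac{3\xi^2}{s}\Big)
+\frac{c'(\xi,\eta)}{s^2}.$$
In degree $2$ we get $q=q'$. So $q=\alpha\xi^2+\beta\xi\eta+\gamma\eta^2$ with
$\alpha,\beta,\gamma\in k$. In degree $3$, the coefficient of $1/s$ gives
$$\xi^3+2\eta^3=3\eta^2(2\alpha\xi+\beta\eta)+3\xi^2(\beta\xi+2\gamma\eta).$$
Hence $3\beta=1$ and $3\beta=2$, which proves the claim.

\emph{There is a smooth projective example.} Let $k=\CC$. By resolution of
singularities, $X$ has a smooth projective compactification whose boundary is a
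divisor $G$, and on which $\cF^\vee$ extends to a vector bundle $\mathcal E$.
After a twist by a multiple of $G$, we may assume that $\mathcal E$ maps to the
tangent bundle. If $g$ is a local equation of $G$, and $v$ and $w$ are vector
fields in the image of $\mathcal E$, then
$$[g^mv,g^mw]=g^{2m}[v,w]+mg^{2m-1}\big(v(g)w-w(g)v\big).$$
For $m$ large, $g^m[v,w]$ lies in that image. So the image of
$\mathcal E(-mG)$ is closed under brackets, and we get a locally integrable
derivation extending $D$. It has no $3$-jets, as these would restrict to $X$.

\emph{There is an example of dimension two.} Let
$Y\subset X\times\Spec k[\epsilon]$ be defined by the fourth power of the ideal
of $W\times\{0\}$. It is finite over $W$, hence projective of dimension two.
The derivation $\epsilon D$ descends to a locally integrable derivation
$\cO_Y\to\cF\ox\cO_Y$. Suppose it has a sheaf of $3$-jets. Comparing with the
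ordered exponentials as before, we see that $\tau$ is
$\cO_W[\epsilon]$-linear and that $\tau(a)-a\in\epsilon\cJ^3_+$. Restrict to
$W\times\Spec k[\epsilon]/(\epsilon^4)$ and pass to the quotient as above.
Write the images of $\tau(x)$, $\tau(y)$ and $\tau(z)$ as $\epsilon\xi$,
$\epsilon\eta$ and $\epsilon\zeta$, which determines $\xi$, $\eta$ and $\zeta$
modulo $\epsilon^3$. The same computation now gives $3\beta\epsilon=\epsilon^2$
and $3\beta\epsilon=2\epsilon^2$ in $k[\epsilon]/(\epsilon^3)$, again a
contradiction. So the bound on the dimension in Theorem~\ref{patch} is sharp.
\end{example}

\section{Curves}

Let $f\colon X\to B$ be a \emph{family of Cohen--Macaulay curves}: a flat,
separated map of finite type between Noetherian schemes whose fibers are
Cohen--Macaulay of pure dimension one. We use the following facts from
Grothendieck duality; see \cite{St}. There is a coherent sheaf $\w$ on $X$,
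flat over $B$ and compatible with base change, such that
$f^!N=\w\ox f^*N[1]$ for each quasi-coherent $N$, and
$R\cHom(\w,\w)=\cO_X$. The functors $(-)^!$ are compatible with composition,
and for a closed embedding $i$ we have $i_*i^!=R\cHom(i_*\cO,-)$.

Let $U=\Spec A$ be an open subscheme of $X$ mapping to an affine open subscheme
$\Spec k$ of $B$. We write $\w$ also for $\w(U)$, and $\bx$ for the tensor
product over $k$. Put $A^e:=A\bx A$. Let $I$ be the kernel of $A^e\to A$, and
put $\delta a:=a\bx1-1\bx a$.

\begin{proposition}\label{duality}
For each $A$-module $N$ there is an isomorphism
$$\RHom_{A^e}(A,A\bx N)\cong\RHom_A(\w,N)[-1],$$
functorial in $N$ and compatible with shrinking $U$.
\end{proposition}

\begin{proof}
First, the natural map $A\bx N\to\RHom_A(\w,\w\bx N)$ is an isomorphism for
each $k$-module $N$. Indeed, the cohomology of both sides commutes with
filtered colimits. Both sides also take short exact sequences to triangles,
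since $A$ and $\w$ are flat over $k$. So we may assume that
$N=k/\mathfrak p$. Then the statement is the equality $\RHom(\w,\w)=A$ for the
family restricted to $\Spec k/\mathfrak p$.

Thus $A\bx N=\RHom_{A^e}(\w\bx A,\w\bx N)$. Since
$(\w\bx A)\ox^L_{A^e}A=\w$, adjunction gives
$$\RHom_{A^e}(A,A\bx N)=\RHom_A\big(\w,\RHom_{A^e}(A,\w\bx N)\big).$$
Let $\Delta$ be the diagonal and $p_2$ the second projection of $X\times_BX$.
Then $p_2^!N=\w\bx N[1]$ and $\Delta^!p_2^!N=N$. So the inner term is $N[-1]$.
\end{proof}

\begin{construction}\label{theta}(\emph{The canonical derivation})
By Proposition~\ref{duality}, we have $\Hom_{A^e}(A,A\bx N)=0$ and
\begin{equation}\label{univ}
\Hom_A(\w,N)\cong\Ext^1_{A^e}(A,A\bx N)=\Hom_{A^e}(I,A\bx N)/(A\bx N).
\end{equation}
Choose $\theta\colon I\to A\bx\w$ representing the identity of $\w$. By
functoriality, \eqref{univ} sends $\lambda$ to the class of
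$(1\bx\lambda)\theta$.

Each $A^e$-linear map $\psi\colon I\to A\bx N$ gives a derivation
$D_\psi\colon A\to N$, where $D_\psi(a)$ is the image of $\psi(\delta a)$ under
the multiplication $A\bx N\to N$. It depends only on the class of $\psi$. So
the $D_\theta$ patch to a derivation $D\colon\cO_X\to\w$. If $\psi$ corresponds
to $\lambda$ under \eqref{univ}, then
\begin{equation}\label{factor}
D_\psi=\lambda D.
\end{equation}

We call $D$ the \emph{canonical derivation}. Where $f$ is smooth, it induces
the isomorphism $\Omega^1_{X/B}\cong\w$ that arises from
$\Delta^!p_2^!\cO_X=\cO_X$. Up to sign conventions, this is the standard
identification \cite{V}. If the fibers are generically smooth, sections of $\w$
are determined by their restrictions to the smooth locus. So $D$ is then the
usual canonical derivation, the only one extending the exterior derivative.
\end{construction}

\begin{theorem}\label{curves}
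Let $X/B$ be a family of Cohen--Macaulay curves, and $D\colon\cO_X\to\w$ its
canonical derivation.
\begin{enumerate}
\item On each $U$ as above there is an ordinary flat extended $D$-connection
$(h,T)$. In particular, $D|_U$ is integrable.
\item There are canonical $\cO_X$-algebras $\cJ^n$, with $\cJ^0=\cO_X$, maps of
$\cO_B$-algebras $\tau\colon\cO_X\to\cJ^n$ and exact sequences
$$0\to\cS^n(\w)\to\cJ^n\to\cJ^{n-1}\to0,$$
such that $(\cJ^n,\tau)|_U\cong(\cS^{\leq n}(\w)|_U,h)$. They commute with base
change, and agree with the sheaves of principal parts on the smooth locus.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\geq1$, and put
$$R:=\cS^{\leq n}(\w),\qquad N:=\cS^{\leq n-1}(\w)\ox_A\w,\qquad C:=A\bx R.$$
Let $I_0$ be the kernel of the multiplication $C\to R$. Then $C=I_0\oplus R$,
where $R$ stands for $1\bx R$. Also, $I_0=I\ox_AR$, because $A^e=I\oplus A$ as
modules over the second factor. The maps $\w\to R$ and $\w\to N$, the latter
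being $m\mapsto1\ox m$, allow us to extend $\theta$ to $C$-linear maps
$$\vartheta\colon I_0\to C,\qquad\vartheta'\colon I_0\to A\bx N.$$

We first construct $h$. Since $\vartheta$ raises degrees, the $R$-linear
endomorphism of $C=I_0\oplus R$ sending $j+r$ to $j-\vartheta(j)+r$ is
bijective. So $1-\vartheta$ is a $C$-linear isomorphism from $I_0$ onto an
ideal $I_1$ of $C$, and $C=I_1\oplus R$. Let $\pi\colon C\to C/I_1=R$ be the
projection, and put $h(a):=\pi(a\bx1)$. Then $h$ is a map of $k$-algebras, and
\begin{equation}\label{fixed}
h(a)=a+\pi\theta(\delta a).
\end{equation}
Hence $h_0=\id$ and $h_1=D$.

Now we construct $T$. Write $d$ also for the $A^e$-linear derivation
$1\bx d\colon C\to A\bx N$. For $i\in I$ and $r\in R$,
$$d\big((1-\vartheta)(ri)\big)=(i-\theta(i))\,dr-\vartheta'(ri).$$
Let $\pi_N\colon A\bx N\to N$ send $a\bx v$ to $h(a)v$. It kills
$I_1(A\bx N)$, and $i-\theta(i)\in I_1$. Therefore the $C$-linear map
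$\chi:=\vartheta'(1-\vartheta)^{-1}\colon I_1\to A\bx N$ satisfies
\begin{equation}\label{dlog}
\pi_N\chi(g)=-\pi_N(dg)\qquad\text{for each }g\in I_1.
\end{equation}

Let $N_h$ be $N$, viewed as an $A$-module through $h$. The ring map
$1\bx h\colon A^e\to C$ sends $\delta a$ to $a\bx1-1\bx h(a)$, which lies in
$I_1$. So we get an $A^e$-linear map
$$\psi:=\chi\circ(1\bx h)\colon I\to A\bx N_h.$$
The multiplication $A\bx N_h\to N_h$ is $\pi_N$. Thus \eqref{dlog} gives
$$D_\psi(a)=-\pi_Nd\big(a\bx1-1\bx h(a)\big)=dh(a).$$
Let $T\colon\w\to N_h$ correspond to $\psi$ under \eqref{univ}. Then $T$ is
$h$-linear, and $TD=dh$ by \eqref{factor}. The component of lowest degree of
$\psi$ is $\theta$, whence $T_0=\id$.

All these maps are compatible with truncation as $n$ varies, so we may pass to
the limit. The pair $(h,T)$ extends to the localizations of $A$ by
$h(a/b):=h(b)^{-1}h(a)$ and $T(m/b):=h(b)^{-1}T(m)$, and the equation $TD=dh$
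persists by the Leibniz rule. This proves (1).

For (2), we describe $(R,h)$ without choosing $\theta$. Let $\mathcal I$ be the
ideal of the diagonal of $X\times_BX$, and put
$\cM:=\cHom(\mathcal I,p_2^*\w)$. By \eqref{univ}, there is an exact sequence
$$0\to p_2^*\w\to\cM\to\Delta_*\cO_X\to0.$$
The surjection embeds $X$ as a closed subscheme of
$\operatorname{Proj}(\operatorname{Sym}\cM)$. Let $\cJ^n$ be the structure
sheaf of its $n$-th infinitesimal neighborhood. Make it an $\cO_X$-algebra
through $p_2$, and let $\tau$ be induced by $p_1$.

Over $U\times_BU$, the module $\cM$ is obtained from $A\bx\w$ by adjoining the
generator $\theta$, with the relations $i\theta=\theta(i)$ for $i\in I$. Our
subscheme lies in the chart where $\theta$ is invertible. The ring of this
chart is
$$(A\bx\operatorname{Sym}\w)\big/\big(i-\theta(i):i\in I\big),$$
and the ideal of the subscheme is generated by $\w$. Hence
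$\cJ^n(U)=C/I_1=R$, and $\tau=h$. In this identification, $m\in\w$ corresponds
to the function $m/\theta$. Another choice of $\theta$ has the form
$\theta+c$, with $c\in A\bx\w$, and multiplies that function by
$(1+c/\theta)^{-1}$. So the identification of the graded pieces of $\cJ^n$ with
the $\cS^i(\w)$ does not depend on $\theta$, and we get the exact sequences.

The projection to $X\times_BX$ gives a map from the sheaf of principal parts of
order $n$ to $\cJ^n$. On the smooth locus it is an isomorphism on graded
pieces, and hence an isomorphism. Finally, let $k'$ be a Noetherian
$k$-algebra, and $N'$ an $A\ox_kk'$-module. Then both sides of \eqref{univ},
for $N'$, are unchanged if we extend scalars from $k$ to $k'$ in $A$, $I$ and
$\w$. So $\theta\ox1$ has the universal property of $\theta$ for the new
family. By the above presentation, $\cM$ commutes with base change, and
therefore so does $\cJ^n$.
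\end{proof}

In characteristic zero, the $\cJ^n$ are sheaves of jets in the sense of
Section~4. If the fibers are Gorenstein, then $\cJ^n$ is locally free of rank
$n+1$, in any characteristic.

\begin{example}\label{reduced}
For a reduced curve over an algebraically closed field, a flat $D$-connection
can be written down directly from Rosenlicht's description of $\w$. Let $A$ be
the local ring of a closed point, and $\widetilde A$ its normalization. A
general $\eta\in\w$ generates $\widetilde A\w$. So $\w=K\eta$, with
$A\subseteq K\subseteq\widetilde A$. For $g\in\widetilde A$, write $dg=c\eta$.
As $\widetilde A\,dg\subseteq\w$, we have $cK\subseteq K$, and so $c\in A$.
Define
$$\gamma(g\eta):=\eta\ox dg\qquad\text{for each }g\in K.$$
If $a\in A$ and $da=c\eta$, then
$$\gamma(ag\eta)-a\gamma(g\eta)=\eta\ox cg\eta=c\eta\ox g\eta=D(a)\ox g\eta.$$
So $\gamma$ is a $D$-connection. It is flat, because its values are multiples
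of $\eta\ox\eta$ by elements of $A$.

Consider now the curve $\Spec\CC[t^3,t^4,t^5]$ of \cite[Ex.~3.3]{E2}. Here $\w$
is minimally generated by $\eta_1=dt/t^2$ and $\eta_2=dt/t^3$. Thus
$\eta_1^3-t^3\eta_2^3$ is a nonzero torsion section of $\cS^3(\w)$. Since
$D(\cO_X)$ vanishes in the fiber of $\w$ at the singular point, it follows that
$\cN^3\neq0$. So this curve violates the bound of \cite{E2}, although it has
canonical jets by Theorem~\ref{curves}.
\end{example}

\end{document}
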